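\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemm}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\deq}{\stackrel{\mathrm{def}}{=}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\boldsymbol}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\Q}{\mathfrak{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Nph}{N_{\rm ph}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}

\title{\bf A Short Proof of the Ordering of Energy Levels\\ in the Fr\"ohlich Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E(S)$ be the lowest energy at total spin $S$ of $N$ electrons on an interval, coupled to phonons by the Fr\"ohlich interaction with no ultraviolet cutoff. Hiroshima, Kobayashi, Miyao and Tomioka proved by functional integration that $E(S)<E(S')$ for $S<S'$. We give an elementary proof based on quadratic forms. Its main observation is that every ground state is coherent in the phonon mode of momentum zero. This reduces the required strict positivity to the maximum principle for a single function of the electron coordinates. We also recover the existence and uniqueness of the ground states and the lowering of the energy by the phonons. The potential need not be bounded from below.
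\end{abstract}

\section{Introduction}

One of the few general facts known about itinerant ferromagnetism is that it does not occur in one dimension. Lieb and Mattis \cite{LM} showed that, for electrons on an interval with spin-independent forces, the lowest energy at total spin $S$ increases strictly with $S$. A version for positive temperature is due to Aizenman and Lieb \cite{AL}.
\medskip

Hiroshima, Kobayashi, Miyao and Tomioka \cite{HKMT} showed that this ordering survives when the electrons are coupled to phonons as in the Fr\"ohlich model \cite{HF}, with the ultraviolet cutoff removed. Two things have to be added to the argument of \cite{LM}. A ground state must be shown to exist, although the resolvent is not compact. It must also have a strict positivity property, and strict inequalities can be lost as the cutoff is removed. In \cite{HKMT} both points are settled by a Feynman--Kac formula for the limiting Hamiltonian, constructed by stochastic calculus. From it the authors deduce that the semigroup is hypercontractive and positivity improving in the Schr\"odinger representation. We know of no other proof of their theorem.
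\medskip

The aim of this paper is to replace that construction by two short arguments. First, one integration by parts gives a two-sided comparison between the Hamiltonians with and without cutoff. This comparison both removes the cutoff and yields a ground state. Second, we describe the phonons by their positions, and prove strict positivity only for the zero-phonon component $\psi_0$ of a non-negative ground state $\psi=(\psi_n)_{n\ge0}$. The mode $k=0$ is a displaced oscillator which does not see the electron positions, and this gives the exact relation
\[
\int \psi_{n+1}(\bs x;y_1,\dots,y_n,z)\,dz=c_n\,\psi_n(\bs x;y_1,\dots,y_n)
\]
with constants $c_n$. Hence $\psi_0\neq0$. Since $\psi_0$ is a supersolution of an ordinary Schr\"odinger equation, it is strictly positive. In this way only non-strict inequalities have to pass through the ultraviolet limit.
\medskip

Most of the ingredients are known. The reduction to ordered configurations and the identification of the spin by overlap with a determinant are those of \cite{LM}, as used in \cite{HKMT}; see \cite{Corso} for the spinless reduction in terms of forms. The integration by parts is the commutator estimate of Lieb and Yamazaki \cite{LY}, applied to the removal of the cutoff as in \cite{GW}. Obtaining a ground state by approximation with finitely many modes goes back to Glimm and Jaffe \cite{GJ}. The maximum principle we need is due to Ancona \cite{An}, and we include the logarithmic proof of Brezis and Ponce \cite{BP}. Perron--Frobenius arguments for general cones are due to Faris \cite{Fa}, and cones in Fock space appear in \cite{JF,Mi}. The closest of these works to ours is that of Lampart, Mitrouskas and My\'sliwy \cite{LMM}. They use the same position-space cone for a three-dimensional polaron, and show that the resolvent improves positivity by means of a factorization, Neumann series and the strict positivity of their form factor. Our contribution is the use of the zero mode, whose decoupling is in itself a familiar fact, to avoid proving that any operator on Fock space improves positivity.
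\medskip

The paper is arranged as follows. Section \ref{Sec2} states the results, and Section \ref{Sec3} describes the subspaces of fixed magnetization. In Section \ref{Sec4} the ordering is derived from a statement without spin or statistics, Theorem \ref{Key}, which is proved in Sections \ref{Sec5} and \ref{Sec6}. Section \ref{Sec7} treats the dependence on the coupling constant, and Section \ref{Sec8} collects some remarks. No result of \cite{HKMT} is used. We rely only on textbook facts about quadratic forms, Sobolev spaces, Fock space and angular momentum.

\section{Main Results}\label{Sec2}

\subsection{Previous Studies}

Let $D\deq(-L,L)$ and $\E\deq\bigwedge^N L^2(D\times\{-1,+1\})$. The electronic Hamiltonian on $\E$ is the form sum
\[
H_{\rm el}\deq-\tfrac12\Delta+U(\bs x),\qquad \bs x=(x_1,\dots,x_N)\in D^N,
\]
with Dirichlet boundary conditions. Our only assumption is the following.
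\begin{description}
\item[(H)] The function $U:D^N\to\mathbb R$ is measurable and invariant under permutations of the coordinates. For every $\delta>0$ there is a constant $C_\delta$ such that
\[
\int_{D^N}|U||f|^2\le\delta\|\nabla f\|^2+C_\delta\|f\|^2,\qquad f\in H^1_0(D^N).
\]
\end{description}

\begin{Rem}
In \cite{HKMT}, $U=\sum_jV(x_j)+\sum_{i<j}W(x_i-x_j)$ with $W$ even, and $U$ is assumed to be infinitesimally small with respect to the Dirichlet Laplacian and bounded from below. An infinitesimal operator bound for $U$ is also one for $|U|$, and it implies an infinitesimal form bound \cite[Theorem X.18]{RS2}. These potentials therefore satisfy {\bf (H)}.
\end{Rem}

Let $S^{(1)},S^{(2)},S^{(3)}$ be the components of the total spin, and put $S^{(\pm)}\deq S^{(1)}\pm\im S^{(2)}$ and $\bs S^2\deq\sum_i(S^{(i)})^2$. The space of total spin $S$ is $\E^S\deq\ker(\bs S^2-S(S+1))$, where $S$ runs through
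\[
\mathbb S_N\deq\{N/2,\,N/2-1,\dots\}\cap[0,\infty).
\]
For a self-adjoint operator $A$ bounded from below we write $\cE(A)\deq\inf\mathrm{spec}(A)$. A {\bf ground state} of $A$ is a non-zero element of $\ker(A-\cE(A))$. The theorem of Lieb and Mattis \cite{LM} says that $E_{\rm el}(S)\deq\cE(H_{\rm el}\restriction\E^S)$ is strictly increasing on $\mathbb S_N$. It is the case $\alpha=0$ of Theorem \ref{EnOrd} below.

\subsection{The Fr\"ohlich Model and its Energy Levels}

Let $\F$ be the bosonic Fock space over $\ell^2(D^*)$, where $D^*\deq\frac\pi L\mathbb Z$. We denote its vacuum by $\varOmega$, the annihilation operators by $a_k$, and the number operator by $\Nph$. For $\alpha\ge0$ and $\eps>0$, define on $\h\deq\E\otimes\F$
\begin{equation}\label{DefH}
H_\eps\deq-\tfrac12\Delta+U+\Nph+g\sum_{j=1}^N\sum_{k\in D^*}\ex^{-\eps k^2}\bigl(\ex^{\im kx_j}a_k+\ex^{-\im kx_j}a_k^*\bigr),
\end{equation}
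where $g\deq(\sqrt2\,\alpha/L)^{1/2}$. The {\bf Fr\"ohlich Hamiltonian} $H_{\rm F}$ is the strong resolvent limit of $H_\eps$ as $\eps\to+0$. The existence of this limit, even in the norm resolvent sense, is part of what we prove. Put
\[
\h^S\deq\E^S\otimes\F,\qquad E(S)\deq\cE(H_{\rm F}\restriction\h^S).
\]
The following statements contain Theorems 2.3, 2.4 and 2.5 of \cite{HKMT}. The second one is the main theorem.

\begin{Thm}\label{ExGs}
For all $\alpha\ge0$ and $S\in\mathbb S_N$, the number $E(S)$ is an eigenvalue of $H_{\rm F}\restriction\h^S$ of multiplicity exactly $2S+1$.
\end{Thm}

\begin{Thm}\label{EnOrd}
For all $\alpha\ge0$ and all $S,S'\in\mathbb S_N$ with $S<S'$, we have $E(S)<E(S')$.
\end{Thm}

\begin{Thm}\label{GEBasic}
Let $S\in\mathbb S_N$. Then:
\begin{itemize}
\item[\rm(i)] $E(S)\le E_{\rm el}(S)-\sqrt2\,\alpha N^2/L$.
\item[\rm(ii)] $E(S)$ is a strictly decreasing function of $\alpha$.
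\item[\rm(iii)] $E(S)\to E_{\rm el}(S)$ as $\alpha\to+0$.
\end{itemize}
\end{Thm}

\section{Structure of the $M$-subspaces}\label{Sec3}

For $M\in\{-N/2,\dots,N/2\}$, let $\E_M\deq\ker(S^{(3)}-M)\subset\E$ and $\h_M\deq\E_M\otimes\F$. In these spaces $p\deq N/2-M$ spins point down. Let $\bs\sigma_M$ be the spin configuration with $-1$ in the first $p$ places and $+1$ in the others. We introduce the convex open set
\[
G_M\deq\{\bs x\in D^N:\ x_1<\dots<x_p,\ \ x_{p+1}<\dots<x_N\}
\]
and the restriction map
\[
R_M:\E_M\to L^2(G_M),\qquad (R_M\varPhi)(\bs x)\deq\sqrt{N!}\;\varPhi(\bs x,\bs\sigma_M).
\]
For an open set $G\subset D^N$, we denote by $K_\eps$ the operator on $L^2(G)\otimes\F$ given by the right-hand side of \eqref{DefH}, with Dirichlet conditions on $\partial G$.

\begin{Lemm}\label{Chamber}
The following hold:
\begin{itemize}
\item[\rm(i)] $R_M$ is unitary, and $R_M\otimes1$ transforms $H_\eps\restriction\h_M$ into $K_\eps$ with $G=G_M$.
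\item[\rm(ii)] If $M\ge0$, there is a vector $\varXi_M\in\E_M$ of total spin $M$ such that $R_M\varXi_M>0$ on $G_M$.
\end{itemize}
\end{Lemm}

\begin{proof}
(i) The $N!$ images of $G_M\times\{\bs\sigma_M\}$ under permutations of the electrons are disjoint, and up to a null set they cover all configurations with $p$ down spins. Hence $R_M$ is unitary, and its inverse is a multiple of the antisymmetric extension. For the same reason, $\|\nabla R_M\varPhi\|=\|\nabla\varPhi\|$ for $\varPhi\in\E_M\cap H_0^1$.

The antisymmetric extension of a function in $C_c^\infty(G_M)$ lies in $\E_M\cap C_c^\infty$. Conversely, let $\varPhi\in\E_M\cap C_c^\infty$. At each point of $\partial G_M$, either some $|x_j|$ equals $L$ or two electrons of equal spin coincide. So the smooth function $R_M\varPhi$ vanishes on $\partial G_M$, and it belongs to $H_0^1(G_M)$. Such $\varPhi$ are dense in $\E_M\cap H_0^1$, because the projection onto $\E_M$ preserves $C_c^\infty$ and is bounded in $H^1$. Thus $R_M$ maps $\E_M\cap H_0^1$ onto $H_0^1(G_M)$, and it identifies the two kinetic energies. The other terms of \eqref{DefH} act at fixed $\bs x$, are symmetric in $\bs x$ and do not involve spin, so they are unchanged.

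(ii) Let $\varXi_M$ be the Slater determinant of the spin-down orbitals $1,x,\dots,x^{p-1}$ and the spin-up orbitals $1,x,\dots,x^{N-p-1}$. Since $p\le N-p$, raising any down spin produces an orbital which is already occupied. Hence $S^{(+)}\varXi_M=0$, and $\varXi_M$ has total spin $M$. At the configuration $\bs\sigma_M$ the determinant splits into two Vandermonde determinants. Therefore $R_M\varXi_M$ is a positive multiple of $\prod_{i<j\le p}(x_j-x_i)\prod_{p<i<j}(x_j-x_i)$.
\end{proof}

\section{Proof of Theorems \ref{ExGs} and \ref{EnOrd}}\label{Sec4}

All the analysis is contained in the next theorem.

\begin{Thm}\label{Key}
Let $G\subset D^N$ be non-empty, open and connected, and let $\alpha\ge0$.
\begin{itemize}
\item[\rm(i)] As $\eps\to+0$, $K_\eps$ converges in the norm resolvent sense to a self-adjoint operator $K$ which is bounded from below.
\item[\rm(ii)] $K$ has a ground state.
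\item[\rm(iii)] If $\chi\in L^2(G)$ and $\chi>0$ a.e., then no ground state of $K$ is orthogonal to $\chi\otimes\varOmega$. In particular, the ground state is unique up to a scalar.
\end{itemize}
\end{Thm}

\subsubsection*{Proof of Theorems \ref{ExGs} and \ref{EnOrd}, given Theorem \ref{Key}}

By Lemma \ref{Chamber} (i) and Theorem \ref{Key} (i), the limit $H_{\rm F}$ exists on $\h=\bigoplus_M\h_M$, and $R_M\otimes1$ transforms $H_{\rm F}\restriction\h_M$ into $K$ with $G=G_M$. Like each $H_\eps$, the operator $H_{\rm F}$ commutes with the spin operators.

Let $M\in\mathbb S_N$. By Theorem \ref{Key} with $\chi=R_M\varXi_M$, the operator $H_{\rm F}\restriction\h_M$ has a unique ground state $\varPsi_M$, and $\ip{\varXi_M\otimes\varOmega}{\varPsi_M}\ne0$. Uniqueness makes $\varPsi_M$ an eigenvector of $\bs S^2$, and the overlap shows that its total spin is $M$. The ladder operators identify $H_{\rm F}\restriction\h^M$ with $2M+1$ copies of $H_{\rm F}\restriction(\h^M\cap\h_M)$. This proves Theorem \ref{ExGs}, and also
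\begin{equation}\label{EK}
E(M)=\cE(H_{\rm F}\restriction\h_M)=\cE(K)\qquad(G=G_M).
\end{equation}

If $M\ge1$, then $S^{(-)}\varPsi_M\in\h_{M-1}$ is a non-zero eigenvector of $H_{\rm F}$ with eigenvalue $E(M)$. Its total spin is $M$, so it is not a multiple of the unique ground state $\varPsi_{M-1}$ in $\h_{M-1}$. Hence $E(M)>E(M-1)$. \qed

\section{The Quadratic Form of $K$}\label{Sec5}

Let $\Q\subset L^2(G)\otimes\F$ be the form domain of $-\frac12\Delta+\Nph$ with Dirichlet conditions, equipped with the norm
\[
\|\psi\|_\Q^2\deq\|\nabla\psi\|^2+\|(\Nph+1)^{1/2}\psi\|^2 .
\]
Derivatives always refer to $\bs x$. For a real sequence $m\in\ell^2(D^*)$ and $\varphi,\psi\in\Q$, put
\[
A_{j,m}\deq\sum_km_k\ex^{\im kx_j}a_k,\qquad
I_m(\varphi,\psi)\deq\sum_{j=1}^N\Bigl(\ip{\varphi}{A_{j,m}\psi}+\ip{A_{j,m}\varphi}{\psi}\Bigr).
\]
We measure $m$ in the weaker norm $\|m\|_*^2\deq\sum_km_k^2/(1+k^2)$. The constant sequence $\bs1$ has finite norm. By dominated convergence, it is the limit in this norm of the Gaussian cutoffs $m^\eps_k\deq\ex^{-\eps k^2}$ as $\eps\to+0$, and of the indicator functions of $\{|k|\le\kappa\}$ as $\kappa\to\infty$.

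\begin{Lemm}\label{LY}
For real $m\in\ell^2(D^*)$ and $\varphi,\psi\in\Q$,
\begin{align}
|I_m(\psi,\psi)|&\le2N\|m\|_{\ell^2}\|\psi\|\,\|\psi\|_\Q,\label{Easy}\\
|I_m(\varphi,\psi)|&\le6N\|m\|_*\|\varphi\|_\Q\|\psi\|_\Q.\label{Comm}
\end{align}
\end{Lemm}

\begin{proof}
Recall that $\|a(f)\psi\|$ and $\|a(f)^*\psi\|$ are at most $\|f\|_{\ell^2}\|(\Nph+1)^{1/2}\psi\|$. This gives \eqref{Easy}. For \eqref{Comm}, let $b_j\deq\sum_km_k(1+\im k)^{-1}\ex^{\im kx_j}a_k$. Then $A_{j,m}=b_j+[\partial_j,b_j]$, and so
\[
\ip{\varphi}{A_{j,m}\psi}=\ip{\varphi}{b_j\psi}-\ip{\partial_j\varphi}{b_j\psi}-\ip{b_j^*\varphi}{\partial_j\psi}.
\]
This identity holds for finite sums of products of $C_c^\infty(G)$ functions with finite-particle vectors, and by density on all of $\Q$. Each of the three terms is bounded by $\|m\|_*\|\varphi\|_\Q\|\psi\|_\Q$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{Key} (i)}

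By \eqref{Comm}, the linear map $m\mapsto I_m$ extends continuously to all real $m$ with $\|m\|_*<\infty$. Any such $m$ is a finitely supported sequence plus a remainder of arbitrarily small norm. Applying \eqref{Easy} to the first part and \eqref{Comm} to the second, we see that $I_m$ is infinitesimally form bounded with respect to $-\frac12\Delta+\Nph$. So is $U$, by {\bf (H)}. By the KLMN theorem \cite[Theorem X.17]{RS2}, the form
\[
q_m(\varphi,\psi)\deq\tfrac12\ip{\nabla\varphi}{\nabla\psi}+\ip{\varphi}{(U+\Nph)\psi}+gI_m(\varphi,\psi)
\]
is closed and bounded from below on $\Q$, and it defines a self-adjoint operator $K(m)$. We have $K(m^\eps)=K_\eps$. Set
\[
K\deq K(\bs1),\qquad q\deq q_{\bs1},\qquad I\deq I_{\bs1},\qquad\lambda\deq\cE(K).
\]
The form of $K-\lambda+1$ is equivalent to $\|\cdot\|_\Q^2$, and $q_m-q=gI_{m-\bs1}$. Hence \eqref{Comm} gives the form inequalities
\begin{equation}\label{Compare}
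(1-\delta_m)(K-\lambda+1)\le K(m)-\lambda+1\le(1+\delta_m)(K-\lambda+1),
\end{equation}
where $\delta_m\deq C\|m-\bs1\|_*$ and $C$ does not depend on $m$. If $\delta_m<1$, taking infima and inverses in \eqref{Compare} yields
\begin{equation}\label{Conv}
|\cE(K(m))-\lambda|\le\delta_m,\qquad
\bigl\|(K(m)-\lambda+1)^{-1}-(K-\lambda+1)^{-1}\bigr\|\le\frac{\delta_m}{1-\delta_m}.
\end{equation}
The choice $m=m^\eps$ proves the claim. \qed

\section{Proof of Theorem \ref{Key} (ii) and (iii)}\label{Sec6}

\subsection{Existence}

Let $m$ be the indicator function of $\{|k|\le\kappa\}$, with $\kappa$ so large that $\delta_m\le1/4$. Separating the modes with $|k|\le\kappa$ from the others, we write
\[
\F=\F_<\otimes\F_>,\qquad K(m)=K_<\otimes1+1\otimes N_>,
\]
where $N_>$ is the number operator of $\F_>$. The operator $-\frac12\Delta+\sum_{|k|\le\kappa}a_k^*a_k$ on $L^2(G)\otimes\F_<$ has compact resolvent, because $G$ is bounded and there are only finitely many oscillators. So does $K_<$, which is an infinitesimal form perturbation of it.

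Thus $K(m)$ has discrete spectrum on $\ker N_>$. On the orthogonal complement we have $K(m)\ge\cE(K(m))+1\ge\lambda+3/4$. The essential spectrum of $K(m)-\lambda+1$ therefore lies in $[7/4,\infty)$. By \eqref{Compare} and the min-max principle \cite[Section XIII.1]{RS4},
\[
\inf\mathrm{spec}_{\rm ess}(K-\lambda+1)\ge\tfrac45\cdot\tfrac74>1=\cE(K-\lambda+1).
\]
Hence $\lambda$ is an eigenvalue of $K$, which proves (ii). \qed

\subsection{Uniqueness}

We identify $\ell^2(D^*)$ with $L^2(D)$ by sending the $k$-th basis vector to $-(2L)^{-1/2}\ex^{\im ky}$; note the minus sign. A vector $\psi\in L^2(G)\otimes\F$ is then a sequence of functions $\psi_n(\bs x;\bs y)$ on $G\times D^n$, $n\ge0$, symmetric in $\bs y$, and
\begin{equation}\label{ak}
(a_k\psi)_n(\bs x;\bs y)=-\sqrt{\frac{n+1}{2L}}\int_D\ex^{-\im kz}\psi_{n+1}(\bs x;\bs y,z)\,dz .
\end{equation}
We call $\psi$ real if every $\psi_n$ is real, and write $\psi\ge0$ if every $\psi_n\ge0$. By \eqref{ak},
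\[
(A_{j,m^\eps}\psi)_n(\bs x;\bs y)=-\sqrt{\frac{n+1}{2L}}\int_D\rho_\eps(x_j-z)\psi_{n+1}(\bs x;\bs y,z)\,dz,
\]
where Poisson summation gives
\[
\rho_\eps(z)\deq\sum_{k\in D^*}\ex^{-\eps k^2+\im kz}=\frac L{\sqrt{\pi\eps}}\sum_{l\in\mathbb Z}\ex^{-(z+2Ll)^2/(4\eps)}>0 .
\]
Letting $\eps\to+0$, we find that $I$ takes real values on real vectors, and that
\begin{equation}\label{Sign}
I(\varphi,\psi)\le0\qquad\text{for all }\varphi,\psi\in\Q\text{ with }\varphi,\psi\ge0 .
\end{equation}

\begin{Lemm}\label{Zero}
If $\psi\ge0$ is a ground state of $K$, then $\psi_0$ is not the zero function.
\end{Lemm}

\begin{proof}
Put $B\deq a_0+gN$, where $N$ is, as always, the number of electrons. The terms of $K_\eps$ that involve the mode $k=0$ are
\[
a_0^*a_0+gN(a_0+a_0^*)=B^*B-g^2N^2 .
\]
Thus $K_\eps=B^*B\otimes1+1\otimes K_\eps'$, where $K_\eps'$ acts only on the electrons and the remaining modes. Since $B$ annihilates a coherent state, we have $\cE(B^*B)=0$ and $\cE(K_\eps')=\cE(K_\eps)$. Consequently
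\[
\|B\psi\|^2\le q_{m^\eps}(\psi,\psi)-\cE(K_\eps)\|\psi\|^2 .
\]
By \eqref{Comm} and \eqref{Conv}, the right-hand side tends to $q(\psi,\psi)-\lambda\|\psi\|^2=0$ as $\eps\to+0$. So $B\psi=0$, which by \eqref{ak} means
\[
\sqrt{\frac{n+1}{2L}}\int_D\psi_{n+1}(\bs x;\bs y,z)\,dz=gN\psi_n(\bs x;\bs y),\qquad n\ge0 .
\]
As $\psi_{n+1}\ge0$, the vanishing of $\psi_n$ forces that of $\psi_{n+1}$. Hence $\psi_0=0$ would imply $\psi=0$.
\end{proof}

\begin{Lemm}\label{Pos}
If $\psi\ge0$ is a ground state of $K$, then $\psi_0>0$ a.e.\ on $G$.
\end{Lemm}

\begin{proof}
Write $u\deq\psi_0\in H_0^1(G)$. We test the equation $K\psi=\lambda\psi$ with $\eta\otimes\varOmega$, where $0\le\eta\in H_0^1(G)$. By \eqref{Sign},
\begin{equation}\label{Super}
\int_G\Bigl(\tfrac12\nabla\eta\cdot\nabla u+(U-\lambda)\eta u\Bigr)=-gI(\eta\otimes\varOmega,\psi)\ge0 .
\end{equation}
The phonons have now disappeared, and the rest is the strong maximum principle, proved as in \cite{BP}.

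For $t>0$ and real $\zeta\in C_c^\infty(G)$, take $\eta=\zeta^2/(u+t)$ and put $w_t\deq\log(1+u/t)$. Since $0\le u/(u+t)\le1$, inequality \eqref{Super} gives
\[
\int\zeta^2|\nabla w_t|^2\le2\int\zeta\nabla\zeta\cdot\nabla w_t+2\int|U-\lambda|\zeta^2 .
\]
Using $2\zeta\nabla\zeta\cdot\nabla w_t\le\frac12\zeta^2|\nabla w_t|^2+2|\nabla\zeta|^2$, we obtain
\[
\int\zeta^2|\nabla w_t|^2\le4\int\bigl(|\nabla\zeta|^2+|U-\lambda|\zeta^2\bigr).
\]
The right-hand side is finite by {\bf (H)} and independent of $t$.

Let $O$ be an open ball with $\overline O\subset G$, and let $\bar w_t$ be the mean of $w_t$ over $O$. Choose $\zeta=1$ on $O$. By the Poincar\'e inequality, $\|w_t-\bar w_t\|_{L^2(O)}$ is bounded uniformly in $t$. Suppose that $u$ vanishes on a subset of $O$ of positive measure. Then $w_t=0$ on that subset, so $\bar w_t$ is bounded. But $w_t\ge0$, and $w_t\uparrow\infty$ on $\{u>0\}$ as $t\downarrow0$. Hence $u=0$ a.e.\ on $O$.

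On each such ball, therefore, either $u=0$ a.e.\ or $u>0$ a.e. Since $G$ is connected, the same alternative holds on all of them, and Lemma \ref{Zero} excludes the first.
\end{proof}

\subsubsection*{Completion of the Proof of Theorem \ref{Key} (iii)}

Suppose that a ground state $\psi$ is orthogonal to $\chi\otimes\varOmega$. Since $q$ and $\chi$ are real, we may pass to the real or the imaginary part and assume that $\psi$ is real. Define $\psi^\pm\ge0$ by $\psi_n^\pm\deq\max(\pm\psi_n,0)$. The chain rule in $H_0^1(G)$, applied at fixed $\bs y$, shows that $\psi^\pm\in\Q$ and that $\nabla\psi_n^+\cdot\nabla\psi_n^-=0$ a.e. Also $\psi_n^+\psi_n^-=0$. Hence the non-negative form $r\deq q-\lambda\ip{\cdot}{\cdot}$ satisfies $r(\psi^+,\psi^-)=gI(\psi^+,\psi^-)\le0$, by \eqref{Sign}. In the identity
\[
0=r(\psi,\psi)=r(\psi^+,\psi^+)+r(\psi^-,\psi^-)-2r(\psi^+,\psi^-)
\]
all three terms must therefore vanish, and so $\psi^\pm\in\ker(K-\lambda)$.

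Since $\psi_0^+\psi_0^-=0$, Lemma \ref{Pos} shows that one of the vectors $\psi^\pm$ is zero. After a change of sign we have $\psi\ge0$. The same lemma then gives $\ip{\chi\otimes\varOmega}{\psi}=\int_G\chi\psi_0>0$, a contradiction.

Finally, an eigenspace of dimension two or more would contain a non-zero vector orthogonal to $\chi\otimes\varOmega$. This proves uniqueness. \qed

\section{Proof of Theorem \ref{GEBasic}}\label{Sec7}

Take $G=G_S$, and write $\lambda(g)$ for $\cE(K)$ as a function of $g\ge0$. By \eqref{EK}, $\lambda(g)=E(S)$, and in particular $\lambda(0)=E_{\rm el}(S)$.

Let $\omega\in\F$ be the normalized coherent state with $a_0\omega=-gN\omega$ and $a_k\omega=0$ for $k\neq0$. For normalized $f\in H_0^1(G)$ and every $\eps>0$,
\[
q_{m^\eps}(f\otimes\omega,f\otimes\omega)=\int_G\bigl(\tfrac12|\nabla f|^2+U|f|^2\bigr)-g^2N^2 .
\]
Letting $\eps\to+0$ and minimizing over $f$ gives $\lambda(g)\le\lambda(0)-g^2N^2$, which is (i).

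The form $q$ is affine in $g$, and its domain does not depend on $g$. Hence $\lambda(g)$ is concave. For $0\le g<g'$, concavity and (i) give
\[
\lambda(0)\ge\lambda(g)\ge\Bigl(1-\frac g{g'}\Bigr)\lambda(0)+\frac g{g'}\lambda(g')>\lambda(g').
\]
This proves (ii). Letting $g\to+0$ with $g'$ fixed proves (iii). \qed

\section{Concluding Remarks}\label{Sec8}

\begin{itemize}
\item The authors of \cite{HKMT} point out that their lower bound on $U$ is not optimal. The proof above shows that it can be omitted.
\item Lemma \ref{Zero} uses the finite size of the phonon box, which makes the constant function a normalizable mode. The argument does not apply as it stands to phonons on the whole line.
\item The Feynman--Kac formula of \cite{HKMT}, and the hypercontractivity and positivity improvement derived from it, are of independent interest. They are not needed for Theorems \ref{ExGs}--\ref{GEBasic}, and we do not reprove them.
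\end{itemize}

\end{document}
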